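\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Mixing time of the quantum walk on a $G(n,p)$ graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start a continuous-time quantum walk at a vertex of a $G(n,p)$ graph and measure its position at a uniformly random time. For fixed $p$, the best known bound on the mixing time is $n^{3/2+o(1)}$. We prove that the mixing time has order $\sqrt{np}\,\log n/\log(np)$ whenever $(\log n)^{300}\le np\le n/2$. We also find the limiting profile of the distance to equilibrium, both for fixed $p$ and for $np=n^{o(1)}$.
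\end{abstract}

\maketitle

\section{Introduction}

The continuous-time quantum walk on a graph is the unitary evolution generated by its adjacency matrix \cite{FG}. The distribution of the walker does not converge, but its time average does. Aharonov, Ambainis, Kempe and Vazirani \cite{AAKV}, working in discrete time, defined the quantum mixing time as the moment after which this average stays close to its limit. They bounded it by a sum of inverse gaps between eigenvalues. Mixing has since been studied mostly on graphs which can be diagonalized explicitly, such as hypercubes and tori \cite{MR,Ri}. For the limiting distribution itself, see \cite{Go}.

Much less is known about a typical graph. Xu and Liu \cite{XL} observed numerically that ensemble averaged transition probabilities on the Erd\H{o}s--R\'enyi graph $G(n,p)$ settle down quickly. The problem of finding the mixing time of $G(n,p)$ was taken up by Chakraborty, Luh and Roland \cite{CLR1,CLR2}. They used the Hamiltonian $A/(np)$, where $A$ is the adjacency matrix. Combining tail bounds for eigenvalue gaps with rigidity and delocalization, they proved that the mixing time is at most $n^{3/2+o(1)}p^{-1/2}$ for $n^{-1/3}\le p\le 1-n^{-1/3}$, and at most $n^{5/2+o(1)}p^{1/2}$ for $(\log n)^8/n\le p\le n^{-1/3}$. These appear to be the best available bounds. Neither is smaller than the inverse of the mean eigenvalue spacing, which has order $n^{3/2}p^{1/2}$.

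Here we determine the order of the mixing time. The walk mixes long before it can resolve individual eigenvalues, and our proof uses no information about gaps. Assume throughout that
\begin{equation}\label{eq:range}
(\log n)^{300}\le np\le n/2,
\end{equation}
and set
\[
d=np(1-p),\qquad H=\frac{A}{\sqrt d},\qquad f=\frac{np}{\sqrt d},\qquad D=\frac{\log n}{\log d}.
\]
For a vertex $x$, let $\psi_t=e^{-itH}e_x$ and
\[
P_T(x,y)=\frac1T\int_0^T|\psi_t(y)|^2\,dt,\qquad P_\infty=\lim_{T\to\infty}P_T .
\]
Since $A/(np)=H/f$, the mixing time in the normalization of \cite{CLR1} is
\[
t_{\rm mix}(\e)=f\cdot\sup\Big\{T>0:\ \max_x\|P_T(x,\cdot)-P_\infty(x,\cdot)\|_{\TV}>\e\Big\}.
\]
Denote by $\nu$ the uniform distribution on the vertices, and put $\Delta_x(T)=\|P_T(x,\cdot)-\nu\|_{\TV}$.

\begin{thm}\label{thm:order}
We have $\max_x\Delta_x(\infty)\to0$ in probability. For any $\e\in(0,1)$ there are $c,C>0$ depending only on $\e$ such that, with probability $1-o(1)$,
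\[
c\sqrt{np}\,\frac{\log n}{\log(np)}\le t_{\rm mix}(\e)\le C\sqrt{np}\,\frac{\log n}{\log(np)}.
\]
\end{thm}

Thus almost every graph on $n$ vertices has mixing time of order $\sqrt n$. For polylogarithmic degrees in the range \eqref{eq:range}, the mixing time is polylogarithmic, whereas the previous bound was $n^{2+o(1)}$. We did not optimize the exponent $300$, and we consider only walks started at a vertex.

At the two ends of the range \eqref{eq:range} we obtain the whole profile. Let $\rho(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$, let $U_k$ be the Chebyshev polynomials of the second kind, and set
\[
c_k(t)=\int e^{-itE}U_k(E/2)\rho(E)\,dE,\qquad k\ge0.
\]

\begin{thm}[Dense case]\label{thm:dense}
Fix $p\in(0,1/2]$. Let $\xi_1,\xi_2,\dots$ be independent, where $\xi_1$ is a Bernoulli$(p)$ variable normalized to mean $0$ and variance $1$, and the others are standard normal. Put
\[
\Phi_p(T)=\E\Big(1-\frac1T\int_0^T\Big|\sum_{k\ge1}c_k(t)\xi_k\Big|^2dt\Big)_+,\qquad \tau_p(\e)=\sup\{T:\Phi_p(T)>\e\}.
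\]
Then $\sup_{T>0}\max_x|\Delta_x(T)-\Phi_p(T)|\to0$ in probability. For all but countably many $\e\in(0,1)$,
\[
t_{\rm mix}(\e)\sqrt{\frac{1-p}{np}}\to\tau_p(\e)\quad\text{in probability}.
\]
Moreover, $\tau_p(\e)\sim 8/(3\pi^2\e^2)$ as $\e\to0$.
\end{thm}

\begin{thm}[Sparse case]\label{thm:sparse}
Assume \eqref{eq:range} and $np=n^{o(1)}$. Put
\[
\Psi(s)=\frac1{2\pi}\int_{-2}^2\min\Big(\sqrt{4-E^2},\,\frac1s\Big)\,dE .
\]
Then $\sup_{s>0}\max_x|\Delta_x(sD)-\Psi(s)|\to0$ in probability. For any $\e\in(0,1)$,
\[
t_{\rm mix}(\e)\,\frac{\log(np)}{\sqrt{np}\,\log n}\to\Psi^{-1}(\e)\quad\text{in probability}.
\]
\end{thm}

The function $\Psi$ decreases strictly from $1$ to $0$ on $[1/2,\infty)$, and $\Psi^{-1}(\e)\sim2/(\pi\e)$ as $\e\to0$. In particular, there is no cutoff in either case.

The profiles are computed in Section \ref{sec:short} by expanding $\psi_t$ in sums over self-avoiding paths. This is a variant of the Chebyshev expansion used by Erd\H{o}s and Knowles \cite{EK} for band matrices. A comparison of the evolution on a sparse random graph with that of a Jacobi matrix also appears in \cite{ADK}.

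The main difficulty is that $\Delta_x(T)$ need not be monotone, so we have to show that it stays small forever. This is done in Section \ref{sec:long}. The Green function describes the walk only up to times slightly below $n$. We show that a sufficiently accurate estimate at a single such time controls all later times deterministically. The local semicircle law does not give this accuracy. To reach it, we delete two vertices, condition on the remaining minor, and compare the two deleted rows, which are exchangeable. Conditioning on an $(n-2)\times(n-2)$ minor was used by Huang and Rudelson \cite{HR} to decouple two coordinates of an eigenvector. The same decomposition lets us pass from a typical starting vertex to all of them.

\subsection{Notation}
The letters $c,C$ stand for positive absolute constants, $n$ is large, $\ell=\log n$, and $o_P(1)$ is a quantity tending to $0$ in probability. Let $X=H-\E H$. Its off-diagonal entries satisfy
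\begin{equation}\label{eq:entries}
\E X_{ab}^2=\frac1n,\qquad |X_{ab}|\le\frac1{\sqrt d},\qquad \E X_{ab}^4\le\frac1{nd},\qquad \E|X_{ab}|=\frac{2\sqrt d}{n}.
\end{equation}
We use the same symbols for the graph on $N\le n$ vertices, without changing $d$ and $f$. A superscript such as $(y)$ means that the listed vertices are deleted. The column of $H$ at a deleted vertex $y$, restricted to the remaining vertices, is $X_y+\bar h$, where
\[
\bar h=\frac p{\sqrt d}\one,\qquad \|\bar h\|\le1,\qquad \|\bar h\|\le \frac f{\sqrt n}.
\]
Let $G(z)=(H-z)^{-1}$, and let $m(z)=\int\rho(E)(E-z)^{-1}dE$, so that $m+1/m=-z$ and $|m|\le1$. For a scalar or vector function of time, set $\|a\|_T^2=\frac1T\int_0^T\|a(t)\|^2dt$. We will often use that
\begin{equation}\label{eq:Lip}
\Delta_x(T)=\sum_y\Big(\frac1n-P_T(x,y)\Big)_+,\qquad|\Delta_x(T)-\Delta_x(T')|\le|\log(T/T')|.
\end{equation}

\section{Short times}\label{sec:short}

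In this section the starting vertex $x$ is fixed and $T$ has order $D$. We begin with a lemma which says that summation against a random row spreads mass over $d$ times more vertices. It will be needed for long times as well.

\begin{definition}
A family $(Z_b)$ of at most $n$ nonnegative random variables is \emph{$(M,\sigma)$-flat} if $Z_b\le Z_b'+Z_b''$ for some nonnegative $Z_b',Z_b''$ with
\[
\frac1n\sum_b\E (Z_b')^4\le M,\qquad \frac1n\sum_b\E (Z_b'')^2\le\sigma^2 .
\]
If the $Z_b$ are functions of a minor of $H$, we require the same of $Z_b'$ and $Z_b''$.
\end{definition}

\begin{lem}\label{lem:step}
Let $(v_b)_{b\ne y}$ be vectors in a Hilbert space which are functions of $H^{(y)}$. Assume that $(\|v_b\|)$ is $(M,\sigma)$-flat and that $S:=\frac1n\sum_b\|v_b\|^2\le1$. Put $\gamma=n^{-2}\sum_{b,b'}|\langle v_b,v_{b'}\rangle|^2$. Then $V=\sum_bX_{yb}v_b$ can be written as $V'+V''$ with
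\[
\E\|V'\|^4\le3+M/d,\qquad\E\|V''\|^2\le\sigma^2 .
\]
Moreover, $\E\big|\|V\|^2-S\big|\le4\sigma+(2\E\gamma+M/d)^{1/2}$.
\end{lem}

\begin{proof}
Let $v_b'=v_b\min(1,Z_b'/\|v_b\|)$ and $V'=\sum_bX_{yb}v'_b$. Since $\|v_b-v_b'\|\le Z_b''$, we have $\E\|V''\|^2\le\sigma^2$. Given $H^{(y)}$, the variable $\|V'\|^2$ has mean $S'=\frac1n\sum_b\|v_b'\|^2\le1$. By \eqref{eq:entries}, its conditional variance is at most $2\gamma+\frac1{nd}\sum_b(Z_b')^4$. As $\gamma\le S^2\le1$, this gives the fourth moment bound. It also gives the last claim, because $\E|\|V\|^2-\|V'\|^2|$ and $\E(S-S')$ are both at most $2\sigma$ by the Cauchy--Schwarz inequality.
\end{proof}

Let $w_{-1}=0$, $w_0=e_x$, and for $k\ge1$ let
\[
w_k(y)=\sum X_{x_0x_1}X_{x_1x_2}\cdots X_{x_{k-1}x_k},
\]
where the sum runs over sequences of distinct vertices with $x_0=x$, $x_k=y$. Put $\zeta_k=\sqrt n\,w_k$. Different paths from $x$ give orthogonal monomials. Hence $\E\|w_k\|^2\le1$ and $\E\langle\one,w_k\rangle^2\le1$, and for $y\ne x$ the variables $\zeta_k(y)$ are uncorrelated and have variance at most $1$. Also,
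\begin{equation}\label{eq:rec}
\zeta_{k+1}(y)=\sum_{b\ne y}X_{yb}\,\zeta_k^{(y)}(b),\qquad y\ne x .
\end{equation}

\begin{lem}\label{lem:paths}
Let $K=\lceil\ell^2\rceil$, and consider the graph on $N\in[n-2K,n]$ vertices.
\begin{enumerate}
\item For $k\le2K$, the vector $r_k=Xw_k-w_{k+1}-w_{k-1}$ satisfies $\E\|r_k\|^2\le CK/d$.
\item For $k,l\le K$, we have $\E|\langle w_k,w_l\rangle-\delta_{kl}|\le d^{-1/3}$.
\item For $k\le K$ and $N\ge n-2$, the family $(|\zeta_k(y)|)_y$ is $(4+nd^{-k},Kd^{-1/6})$-flat.
\item For $y\ne x$, we have $\E|\zeta_k(y)|\le(4d)^{k/2}n^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $r_0=0$. For $k\ge1$, the coordinate $(Xw_k)(y)$ is a sum over paths $x_0,\dots,x_k$ followed by a step to $y$. The terms in which $y$ is a new vertex give $w_{k+1}(y)$.

The terms with $y=x_{k-1}$ contain the factor $X_{yx_k}^2$. Replacing it by $1/n$ gives $\frac{N-k}nw_{k-1}(y)$, and $\frac{N-k}n=1+O(K/n)$. The errors of this replacement are orthogonal, since they are products of centered factors over different sets of edges. Their total second moment is at most $n^k\cdot n^{-(k-1)}(nd)^{-1}=1/d$.

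Finally, there are at most $kn^k$ terms with $y=x_j$, $j\le k-2$. Each is a monomial in $k+1$ distinct entries, and each monomial occurs at most twice. Their total second moment is at most $2k/n$.

(2) Let $\Gamma_{k,l}=\langle w_k,w_l\rangle-\delta_{kl}$. Then $\Gamma_{-1,l}=\Gamma_{0,l}=0$ for $l\ge0$. Set $\beta_{k,l}=\Gamma_{k+1,l}-\Gamma_{k,l+1}$. The symmetry of $X$ yields
\[
\beta_{k,l}-\beta_{k-1,l-1}=\langle w_k,r_l\rangle-\langle r_k,w_l\rangle,\qquad l>k\ge0 .
\]
Since $\beta_{-1,l}=0$, we get $\E|\beta_{k,l}|\le CK\sqrt{K/d}$ for $k<l\le2K$. For $k\le l\le K$ we have $\Gamma_{k,l}=\sum_{j=1}^k\beta_{k-j,l+j-1}$, so $\E|\Gamma_{k,l}|\le CK^{5/2}d^{-1/2}\le d^{-1/3}$.

(3) For $k=0$ the family is $(n,0)$-flat. We increase $k$ and the number of vertices by one at each step. Apply Lemma \ref{lem:step} to $v_b=\zeta_k^{(y)}(b)/\max(1,\|w_k^{(y)}\|)$. By \eqref{eq:rec} and (2),
\[
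\E|\zeta_{k+1}(y)-V|^2=\E(\|w_k^{(y)}\|-1)_+^2\le d^{-1/3}.
\]
As $\zeta_{k+1}(x)=0$, one step changes $(M,\sigma)$ into $(3+M/d,\sigma+d^{-1/6})$.

(4) There are at most $n^{k-1}$ paths, so this follows from the last formula in \eqref{eq:entries}.
\end{proof}

Thus $X$ acts on the vectors $w_k$ almost as the matrix $J$ on $\ell^2(\{0,1,\dots\})$ which has ones next to the diagonal and zeros elsewhere. Note that $c(t)=(c_k(t))_{k\ge0}$ equals $e^{-itJ}e_0$. Put
\[
Q_T=\frac1T\int_0^Tc(t)c(t)^*\,dt .
\]
This operator is positive and has trace $1$. Part (3) of the next lemma follows from Konno's limit theorem \cite{Ko}; we include the short argument.

\begin{lem}\label{lem:c}
\begin{enumerate}
\item For $t\ge0$, we have $|c_k(t)|\le2^{-k}e^{4t}$ and $\sum_kk^2|c_k(t)|^2\le4t^2$.
\item $\|Q_T\|\le2/T$, and $\Tr(\Re Q_T)^2\sim8/(3\pi T)$ as $T\to\infty$, the real part being taken entrywise.
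\item If $T\to\infty$ and $T/L\to s\in(0,\infty)$, then $\sum_{k\le L}Q_T(k,k)\to\Psi(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $|c_k(t)|\le\sum_{j\ge k}(2t)^j/j!\le2^{-k}e^{4t}$. The second bound follows from Duhamel's formula, since the commutator of $J$ with multiplication by $k$ has norm at most $2$.

(2) Identify $a\in\ell^2$ with $a(E)=\sum_ka_kU_k(E/2)\in L^2(\rho)$. By Plancherel's theorem and $\rho\le1/\pi$,
\[
\int_\R|\langle a,c(t)\rangle|^2dt=2\pi\int|a|^2\rho^2\le2\|a\|^2 .
\]
This proves the norm bound, and shows that $\int_\R|c_0|^2=2\pi\int\rho^2=16/(3\pi)$. Since $\overline{c(t)}=c(-t)$,
\[
\Tr(\Re Q_T)^2=\frac1{2T^2}\int_0^T\!\!\int_0^T\big(|c_0(t-t')|^2+|c_0(t+t')|^2\big)\,dt\,dt'\sim\frac8{3\pi T}.
\]

(3) We have $\sum_kc_k(t)\sin((k+1)\theta)=e^{-2it\cos\theta}\sin\theta$. Differentiating $j$ times and using Parseval's identity, we obtain
\[
t^{-2j}\sum_k(k+1)^{2j}|c_k(t)|^2\to\frac2\pi\int_0^\pi(2\sin\theta)^{2j}\sin^2\theta\,d\theta\qquad(t\to\infty).
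\]
So, under the weights $|c_k(t)|^2$, the ratio $k/t$ converges in law to $\sqrt{4-E^2}$, where $E$ has density $\rho$. Averaging over $t\in[0,T]$, we see that the limit in (3) is $\E\min(1,s^{-1}(4-E^2)^{-1/2})=\Psi(s)$.
\end{proof}

\begin{lem}\label{lem:approx}
For any fixed $s>0$, we have $\E\sup_{t\le sD}\big\|\psi_t-\sum_{k\le K}c_k(t)w_k\big\|\to0$.
\end{lem}

\begin{proof}
Let $\tilde w_k$ be the projection of $w_k$ onto $\one^\perp$. Then $\E\|w_k-\tilde w_k\|^2\le1/n$. Since $\E\|X\one\|^2\le n$, also $\E\|X(w_k-\tilde w_k)\|\le n^{-1/2}$. On $\one^\perp$ we have $H=X-p/\sqrt d$, and $p/\sqrt d\le n^{-1/2}$. Hence $\tilde r_k=H\tilde w_k-\tilde w_{k+1}-\tilde w_{k-1}$ satisfies $\E\|\tilde r_k\|\le C\sqrt{K/d}$. Next,
\[
(i\partial_t-H)\sum_{k\le K}c_k\tilde w_k=-\sum_{k\le K}c_k\tilde r_k+c_{K+1}\tilde w_K-c_K\tilde w_{K+1}.
\]
By Duhamel's formula and Lemma \ref{lem:c}(1), the expectation in question is at most
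\[
CKn^{-1/2}+CsD\big(K^{3/2}d^{-1/2}+2^{-K}e^{4sD}\big)=o(1).\qedhere
\]
\end{proof}

Together with \eqref{eq:Lip}, this shows that for $T=O(D)$,
\begin{equation}\label{eq:short}
\Delta_x(T)=\frac1n\sum_y\Big(1-\Big\|\sum_{k\le K}c_k\zeta_k(y)\Big\|_T^2\Big)_++o_P(1).
\end{equation}
We can now prove the main result of this section.

\begin{prop}\label{prop:short}
Fix a vertex $x$.
\begin{enumerate}
\item $\Delta_x(T)\ge1-16T^2/D^2-o_P(1)$, uniformly in $T\le D$.
\item If $D\to\infty$, then $\Delta_x(sD)=\Psi(s)+o_P(1)$ for any fixed $s>0$.
\item If $p$ is fixed, then $\Delta_x(T)=\Phi_p(T)+o_P(1)$ for any fixed $T>0$.
\item In the whole range \eqref{eq:range}, $\Delta_x(sD)\le Cs^{-1/2}+o_P(1)$ for any fixed $s\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:paths}(2), the Gram matrix of $w_0,\dots,w_K$ is $I+o_P(1)$ in the operator norm. The same holds after deleting one or two vertices other than $x$.

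(1) Let $\mathcal B$ be the set of $y$ with $\sum_{k\le D/2}|\zeta_k(y)|>n^{-1/8}$. By Lemma \ref{lem:paths}(4), this sum has mean at most $n^{-1/4+o(1)}$ for $y\neq x$. So $|\mathcal B|/n=o_P(1)$. By Lemmas \ref{lem:approx} and \ref{lem:c}(1), uniformly in $t\le D$,
\[
\Big(\sum_{y\notin\mathcal B}|\psi_t(y)|^2\Big)^{1/2}\le\Big\|\sum_{D/2<k\le K}c_k(t)w_k\Big\|+o_P(1)\le\frac{4t}D+o_P(1).
\]
It remains to note that $\Delta_x(T)\ge P_T(x,\mathcal B)-|\mathcal B|/n$.

(2) Let $T=sD$ and $y\ne x$. By \eqref{eq:short} and exchangeability, it is enough to show that $\|\sum_{k\le K}c_k\zeta_k(y)\|_T^2\to1-\Psi(s)$ in probability. Fix $\delta\in(0,1)$ and split the sum at $(1\pm\delta)D$. The part with $k\le(1-\delta)D$ is $o_P(1)$ by Lemma \ref{lem:paths}(4). By orthogonality and Lemma \ref{lem:c}(3), the squared norm of the middle part has mean at most $\Psi(\frac s{1+\delta})-\Psi(\frac s{1-\delta})+o(1)$. The last part equals $\sum_bX_{yb}v_b$, where
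\[
v_b=\sum_{(1+\delta)D<k\le K}c_k\,\zeta_{k-1}^{(y)}(b)\in L^2([0,T],dt/T).
\]
By Lemma \ref{lem:paths}(3), the family $(\|v_b\|_T)$ is $(5K^4,K^2d^{-1/6})$-flat. The estimate of the Gram matrix and Lemma \ref{lem:c} give, in the notation of Lemma \ref{lem:step},
\[
S=1-\Psi\Big(\frac s{1+\delta}\Big)+o_P(1),\qquad\gamma\le\Tr Q_T^2+o_P(1)=o_P(1).
\]
Applying that lemma to $v_b/\max(1,\sqrt S)$, we find that the squared norm of the last part is $S+o_P(1)$. Now let $\delta\to0$.

(3) Assume more generally that $D\to D_\infty<\infty$, and put $k_*=\lfloor D_\infty\rfloor+1\ge2$. Then $nd^{-k_*}\to0$. Fix $K_0$, and let $x,y,y'$ be distinct. For $1\le k\le K_0$, the paths through $y'$ contribute at most $k/n$ to the variance of $\zeta_k(y)$, so
\[
\zeta_k(y)=\sum_{b\ne y,y'}X_{yb}\,\zeta_{k-1}^{(y,y')}(b)+o_P(1),
\]
and similarly for $y'$. Given $H^{(y,y')}$, the sums for $y$ are independent of those for $y'$. The sum with $k=1$ is $\sqrt nX_{yx}$, and the other sums do not involve $X_{yx}$. Their conditional covariance matrix is $I+o_P(1)$. For $k\ge k_*$, the coefficients are $(o(d),o(1))$-flat by Lemma \ref{lem:paths}(3). Hence, for any $\delta>0$,
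\[
\frac1n\sum_b\E\Big[\zeta_{k-1}^{(y,y')}(b)^2;\ |\zeta_{k-1}^{(y,y')}(b)|>\delta\sqrt d\,\Big]\to0 .
\]
Since $|X_{yb}|\le d^{-1/2}$, the conditional Lindeberg condition holds in probability. Therefore the variables $\zeta_k(y),\zeta_k(y')$ with $k_*\le k\le K_0$ converge jointly to independent standard normals, and are asymptotically independent of $\zeta_1(y),\zeta_1(y')$.

If $p$ is fixed, then $k_*=2$ and $\zeta_1(y)$ is distributed as $\xi_1$. The terms with $k>K_0$ have mean squared norm at most $\sum_{k>K_0}Q_T(k,k)$, which tends to $0$ as $K_0\to\infty$. So the average in \eqref{eq:short} has mean $\Phi_p(T)+o(1)$ and variance $o(1)$.

(4) We may pass to a subsequence on which $D$ has a limit. If the limit is infinite, use (2) and $\Psi(s)\le2/(\pi s)$. Otherwise, by \eqref{eq:Lip}, we may take $T=sD_\infty$. Then $\sum_{k<k_*}Q_T(k,k)\le2k_*/T\le4/s$. The function $(1-a^2)_+$ is $2$-Lipschitz, so deleting the terms with $k<k_*$ changes \eqref{eq:short} by at most $4s^{-1/2}+o_P(1)$. As in (3), the remaining average converges to $\E(1-\|\sum_{k\ge k_*}c_k\xi_k\|_T^2)_+$. This Gaussian quadratic form has mean in $[1-4/s,1]$ and variance at most $2\Tr Q_T^2\le4/s$. The claim follows.
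\end{proof}

\section{Long times}\label{sec:long}

Put $\eta_0=\ell^{30}/n$. The purpose of this section is to prove the following statement and to deduce the theorems from it.

\begin{prop}\label{prop:long}
\begin{enumerate}
\item $\sup_{T\le1/\eta_0}\max_{x,x'}|\Delta_x(T)-\Delta_{x'}(T)|=o_P(1)$.
\item For any $\e>0$,
\[
\lim_{s\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{sD\le T\le\infty}\max_x\Delta_x(T)>\e\Big)=0 .
\]
\end{enumerate}
\end{prop}

\subsection{Outline of the proof}
We work with the exponential time average
\[
R_\eta(x,y)=2\eta\int_0^\infty e^{-2\eta t}|\psi_t(y)|^2dt,\qquad \delta(\eta)=\frac1n\sum_x\|R_\eta(x,\cdot)-\nu\|_{\TV},
\]
which can be expressed through the Green function. After collecting the properties of a typical matrix $H$, we proceed in four steps.

\smallskip
\emph{1. Comparison of two starting vertices.} Given the minor $H^{(x,x')}$, the distances $\Delta_x(T)$ and $\Delta_{x'}(T)$ are nearly the same function of two identically distributed rows. This function is concentrated, which gives part (1).

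\smallskip
\emph{2. Times up to $1/\eta_0$.} Applying Lemma \ref{lem:step} about $D$ times, we show that $\E\delta(\eta)\le C(\sqrt{D\eta}+\ell^{-2})$.

\smallskip
\emph{3. A sharper bound at one scale.} For $\eta=\ell\eta_0$, we compare two target vertices and show that $\delta(\eta)$ is much smaller than $1/(n\eta)$.

\smallskip
\emph{4. All later times.} A deterministic inequality bounds $\Delta_x(T)$ in terms of $n\eta\,\delta(\eta)$ for every $T\gg1/\eta$.

\subsection{Typical matrices}

\begin{definition}\label{def:typ}
The matrix $H$ of a graph on $N\le n$ vertices is \emph{typical} if
\begin{itemize}
\item[(a)] $\|X\|\le\ell^2$, and all degrees differ from $np$ by at most $\ell^2\sqrt d$;
\item[(b)] $\max_{a,b}|G_{ab}(z)-\delta_{ab}m(z)|\le\ell^{-3}$ whenever $\Im z\ge\eta_0$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:law}
If $n-\ell\le N\le n$, then $H$ is typical with probability at least $1-e^{-\ell^2}$.
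\end{lem}

This is a weak form of the local semicircle law of \cite{EKYY}. We need it for a matrix with zero diagonal and for all values of $\Re z$, so we prove it in the Appendix.

For a scalar or vector function $F$ on the upper half-plane, put
\[
\|F\|_\eta^2=\frac\eta\pi\int_\R\|F(E+i\eta)\|^2dE,
\]
and let $\langle\cdot,\cdot\rangle_\eta$ be the corresponding inner product. If $F(z)=i\int_0^\infty e^{izt}a(t)\,dt$, then by Plancherel's theorem
\begin{equation}\label{eq:Planch}
\|F\|_\eta^2=2\eta\int_0^\infty e^{-2\eta t}\|a(t)\|^2dt .
\end{equation}
The functions $Gv$ and $m$ correspond to $a(t)=e^{-itH}v$ and $a(t)=c_0(t)$. Therefore
\[
\|Gv\|_\eta=\|v\|,\qquad\|m\|_\eta\le1,\qquad R_\eta(x,y)=\|G_{xy}\|_\eta^2 .
\]
Let $u_\alpha$ be a real orthonormal eigenbasis of $H$ with eigenvalues $\lambda_\alpha$. Then
\begin{equation}\label{eq:spectral}
R_\eta(x,y)=\sum_{\alpha,\beta}\kappa_{\alpha\beta}\,u_\alpha(x)u_\beta(x)u_\alpha(y)u_\beta(y),\qquad\kappa_{\alpha\beta}=\frac{4\eta^2}{4\eta^2+(\lambda_\alpha-\lambda_\beta)^2}.
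\end{equation}
The Gram matrix of the functions $(G_{bx})_b$ is $2\eta\int_0^\infty e^{-2\eta t}\psi_t\psi_t^*\,dt$. Computing its Hilbert--Schmidt norm in the eigenbasis, we get
\begin{equation}\label{eq:Gram}
\sum_{b,b'}|\langle G_{bx},G_{b'x}\rangle_\eta|^2=R_\eta(x,x).
\end{equation}

The vector $\bar h$ is almost an eigenvector. Indeed, if (a) holds and $N\ge n-6\ell$, then $r=(H-f)\bar h=X\bar h-\frac p{\sqrt d}(n-N+1)\bar h$ satisfies
\begin{equation}\label{eq:mean}
G\bar h=\frac{\bar h-Gr}{f-z},\qquad\|r\|\le2\ell^2\|\bar h\|.
\end{equation}

\begin{lem}\label{lem:typ}
Let $H$ be typical, $N\ge n-\ell$, and $\eta\ge\eta_0$. Then $R_\eta(x,y)\le4\eta$ for all $x,y$, and $\|mG\bar h\|_\eta\le\ell^{-3}$.
\end{lem}

\begin{proof}
On the line $\Im z=\eta$ we have $\int G_{xx}^2=0$, $\int\Im G_{xx}=\pi$ and $|G_{xx}|\le2$. Hence $\int|G_{xx}|^2=2\int(\Im G_{xx})^2\le4\pi$. This proves the first claim for $x=y$. The general case follows since $R_\eta$ is positive semidefinite by \eqref{eq:spectral}.

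If $|z|\le f/2$, then $|m|\,\|G\bar h\|\le\frac2f(|m|+\|Gr\|)$ by \eqref{eq:mean}. If $|z|>f/2$, then $|m|\le4/f$. Therefore $\|mG\bar h\|_\eta\le C(1+\|r\|)/f\le\ell^{-3}$.
\end{proof}

\subsection{Comparison of two starting vertices}

We will use Talagrand's inequality \cite{Ta} in the following form. If a random vector has independent coordinates, each lying in an interval of length $d^{-1/2}$, then a convex $1$-Lipschitz function of it deviates from its median by more than $t$ with probability at most $4e^{-cdt^2}$.

\begin{proof}[Proof of Proposition \ref{prop:long}(1)]
Fix $x\ne x'$ and $T\le1/\eta_0$. Put $\eta=1/T$ and $B=G^{(x,x')}$. Assume that $H$ and $H^{(x,x')}$ are typical. The degree bound gives $\|X_x\|,\|X_{x'}\|\le3$. By the block inversion formula,
\[
(G_{yx})_{y\ne x,x'}=-G_{xx}\,B(X_x+\bar h)-G_{x'x}\,B(X_{x'}+\bar h).
\]
By (b) and Lemma \ref{lem:typ}, this differs from $-mBX_x$ by at most $C\ell^{-3}$ in the norm $\|\cdot\|_\eta$. The function $-mBv$ corresponds in \eqref{eq:Planch} to
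\[
(\Lambda v)(t)=-i\int_0^tc_0(t-t')\exp\big(-it'H^{(x,x')}\big)v\,dt' .
\]
Since $\eta=1/T$, identity \eqref{eq:Planch} gives $\|a\|_T\le2\|F\|_\eta$. In particular, $\|\Lambda v\|_T\le2\|v\|$. Using \eqref{eq:Lip} and $(-a)_+=a_+-a$, we conclude that
\[
\Delta_x(T)=1+F_1(X_x)-F_2(X_x)+O(\ell^{-3}),
\]
where
\[
F_1(v)=\sum_{y\ne x,x'}\Big(\|(\Lambda v)(y)\|_T^2-\frac1n\Big)_+,\qquad F_2(v)=\|\Lambda v\|_T^2 .
\]
The same formula holds for $x'$ with the same $F_1$ and $F_2$.

Both functions are determined by $H^{(x,x')}$. They are convex and $C$-Lipschitz on the ball of radius $3$, so they extend from this ball to convex $C$-Lipschitz functions on the whole space. The rows $X_x$ and $X_{x'}$ are identically distributed and independent of $H^{(x,x')}$. By Talagrand's inequality, $|\Delta_x(T)-\Delta_{x'}(T)|\le C\ell^{-3}$ outside an event of probability $Ce^{-\ell^2}$.

Take the union bound over $x,x'$ and over a geometric progression of ratio $1+\ell^{-3}$ in $[n^{-2},1/\eta_0]$, and use \eqref{eq:Lip}. For $T\le n^{-2}$, all the distances equal $1-O(1/n)$, because $\|H\|\le n$.
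\end{proof}

\subsection{Times up to $1/\eta_0$}

\begin{lem}\label{lem:meso}
For $\eta_0\le\eta\le1$, we have $\E\delta(\eta)\le C(\sqrt{D\eta}+\ell^{-2})$.
\end{lem}

\begin{proof}
Fix $x$, and let $n-\lceil D\rceil-1\le N\le n$. For the graph on $N$ vertices, put $Z_b=\sqrt n\,\|G_{bx}\|_\eta$. Since $\frac1n\sum_bZ_b^2=1$, this family is always $(n,0)$-flat.

For $y\ne x$, the block inversion formula gives
\[
\sqrt n\,G_{yx}=-G_{yy}\big(V+\sqrt n\,(G^{(y)}\bar h)(x)\big),\qquad V=\sum_{b\ne y}X_{yb}v_b,\quad v_b=\sqrt n\,G_{bx}^{(y)}.
\]
Let $\Omega$ be the event that $H$ and $H^{(y)}$ are typical. The vertices other than $y$ are exchangeable. So, by (b) and Lemma \ref{lem:typ},
\[
n\,\E\big[\|G_{yy}(G^{(y)}\bar h)(x)\|_\eta^2;\,\Omega\big]=\frac n{N-1}\E\big[\|G_{yy}G^{(y)}\bar h\|_\eta^2;\,\Omega\big]\le C\ell^{-6}.
\]
We also know that $|G_{yy}|\le1+\ell^{-3}$ on $\Omega$, that $\E\|V\|_\eta^2=1$, and that $Z_y\le\sqrt n$ always. Hence
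\begin{equation}\label{eq:ZV}
Z_y\le\|V\|_\eta+Y,\qquad Y\ge0,\qquad(\E Y^2)^{1/2}\le C\ell^{-3}.
\end{equation}
For the remaining vertex, $\frac1n\E Z_x^2=\E R_\eta(x,x)\le5\eta$.

Suppose that the family for $N-1$ vertices is $(M,\sigma)$-flat. Apply Lemma \ref{lem:step} to $V$, and take $Z_y'=\|V'\|_\eta$, $Z_y''=\|V''\|_\eta+Y$, $Z_x'=0$, $Z_x''=Z_x$. We see that the family for $N$ vertices is flat with parameters
\[
3+M/d\qquad\text{and}\qquad\big((\sigma+C\ell^{-3})^2+5\eta\big)^{1/2}.
\]
Starting from $(n,0)$, after $j$ steps we have $M\le4+nd^{-j}$ and $\sigma\le\sqrt{5j\eta}+Cj\ell^{-3}$. Taking $j=\lceil D\rceil$, we conclude that the family for $n-1$ vertices is $(5,C(\sqrt{D\eta}+\ell^{-2}))$-flat.

Now let $N=n$ and use the last part of Lemma \ref{lem:step}. Here $S=1$, and $\E\gamma\le5\eta$ by \eqref{eq:Gram}. Together with \eqref{eq:ZV}, this yields $\E(Z_y^2-1)_+\le C(\sqrt{D\eta}+\ell^{-2})$ for $y\ne x$. It remains to note that
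\[
\|R_\eta(x,\cdot)-\nu\|_{\TV}\le R_\eta(x,x)+\frac1n\sum_{y\ne x}(Z_y^2-1)_+.\qedhere
\]
\end{proof}

\subsection{Concentration of $R_\eta(x,y)$}

The error in Lemma \ref{lem:meso} comes from the fluctuations of $G_{yy}$, and it is too large for Step 4. The next lemma uses only upper bounds on the Green function.

\begin{lem}\label{lem:micro}
For $\eta_0\le\eta\le1$, we have $\E\delta(\eta)\le Cn\eta\,d^{-1/4}$.
\end{lem}

\begin{proof}
Let $x,y,y'$ be distinct. For $a\in\{y,y'\}$ and $b\ne a$, let $H'=H+\theta(e_ae_b^\top+e_be_a^\top)$, $\theta=\pm d^{-1/2}$, be obtained by switching the pair $\{a,b\}$ between an edge and a non-edge. Let $\nabla_{ab}$ be the resulting change of $R_\eta(x,y)$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM},
\[
\E\operatorname{Var}\big(R_\eta(x,y)\mid H^{(y,y')}\big)\le\frac dn\sum_{a\in\{y,y'\}}\sum_{b\ne a}\E\nabla_{ab}^2 .
\]
Switching a pair changes the probability of a graph by a factor of at most $n$. So $H$ and $H'$ are both typical outside an event of probability $2ne^{-\ell^2}$. This event is negligible because $|\nabla_{ab}|\le1$.

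If both matrices are typical, all entries of their Green functions are bounded by $2$ pointwise and by $2\sqrt\eta$ in the norm $\|\cdot\|_\eta$. Applying the resolvent identity twice, we get
\[
\nabla_{ab}=-2\theta\Re\langle G_{xa}G_{by}+G_{xb}G_{ay},\,G_{xy}\rangle_\eta+O(\eta/d).
\]
By \eqref{eq:Gram}, the Gram matrix of $(G_{by})_b$ has operator norm at most $2\sqrt\eta$. Therefore
\[
\sum_b|\langle G_{by},\overline{G_{xa}}\,G_{xy}\rangle_\eta|^2\le2\sqrt\eta\,\|\overline{G_{xa}}\,G_{xy}\|_\eta^2\le C\eta^{3/2}.
\]
The term containing $G_{xb}$ is estimated in the same way. Since $\eta\ge1/n$ and $d\le n$, we arrive at
\[
\E\operatorname{Var}\big(R_\eta(x,y)\mid H^{(y,y')}\big)\le C\Big(\frac{\eta^{3/2}}n+\frac{\eta^2}d\Big)\le\frac{C\eta^2}{\sqrt d}.
\]
Interchanging $y$ and $y'$ preserves the minor and the law of the graph, so $R_\eta(x,y)$ and $R_\eta(x,y')$ have the same conditional mean. Thus $\E|R_\eta(x,y)-R_\eta(x,y')|\le C\eta d^{-1/4}$. The average of $R_\eta(x,y')$ over $y'\ne x$ equals $(1-R_\eta(x,x))/(n-1)$. Averaging over $y'$ and summing over $y$, we obtain $\E\delta(\eta)\le C(n\eta d^{-1/4}+\eta+1/n)$, which implies the claim.
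\end{proof}

\subsection{All later times}

The following inequality holds for any real symmetric matrix. Its proof uses the Hilbert--Schmidt norm of a time averaged observable, as do proofs of quantum ergodicity on graphs \cite{ALM}.

\begin{lem}\label{lem:det}
For all $x$, all $\eta>0$ and all $0<T\le\infty$,
\[
\Delta_x(T)\le\big(n\,\delta(\eta)\,R_\eta(x,x)\big)^{1/2}+\frac1{2\eta T}.
\]
\end{lem}

\begin{proof}
Let $\mathcal S$ be a set of vertices, $\phi=\one_{\mathcal S}-\nu(\mathcal S)$, and $\phi_{\alpha\beta}=\sum_y\phi(y)u_\alpha(y)u_\beta(y)$. By \eqref{eq:spectral},
\[
\sum_{\alpha,\beta}\kappa_{\alpha\beta}\phi_{\alpha\beta}^2=\langle\phi,R_\eta\phi\rangle=\sum_y\phi(y)\big(R_\eta(y,\mathcal S)-\nu(\mathcal S)\big)\le n\,\delta(\eta).
\]
Let $\tau$ be a random time with density $\eta e^{-2\eta|t|}$ on $\R$. Its characteristic function at $\lambda_\alpha-\lambda_\beta$ is $\kappa_{\alpha\beta}$. For any $t$, the Cauchy--Schwarz inequality and \eqref{eq:spectral} give
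\[
\Big|\E_\tau\sum_y\phi(y)|\psi_{t+\tau}(y)|^2\Big|\le\sum_{\alpha,\beta}\kappa_{\alpha\beta}|\phi_{\alpha\beta}|\,|u_\alpha(x)u_\beta(x)|\le\big(n\,\delta(\eta)R_\eta(x,x)\big)^{1/2}.
\]
If $t$ is uniform on $[0,T]$, then the laws of $t$ and $t+\tau$ are at total variation distance at most $\E|\tau|/T=1/(2\eta T)$. Taking the maximum over $\mathcal S$ proves the lemma for finite $T$. The case $T=\infty$ follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}(2)]
Apply Lemma \ref{lem:det} with $\eta=\ell\eta_0$. If $H$ is typical, we get
\[
\sup_{T\ge1/\eta_0}\max_x\Delta_x(T)\le2\big(n\eta\,\delta(\eta)\big)^{1/2}+\frac1{2\ell}.
\]
The right side is $o_P(1)$, since $\E\,n\eta\,\delta(\eta)\le C\ell^{62}d^{-1/4}\to0$ by Lemma \ref{lem:micro} and \eqref{eq:range}.

For $sD\le T\le1/\eta_0$, part (1) allows us to replace the maximum over $x$ by the average. We pass from $R_\eta$ to $P_T$ by Karamata's argument. By the Weierstrass theorem, the functions $e^{-2jt}$, $j\ge1$, span a dense subspace of $L^1(0,\infty)$. Choose $a_1,\dots,a_q$, depending only on $\e$, such that $\sum_j2ja_je^{-2jt}$ is within $\e/4$ of $\one_{[0,1]}$ in $L^1$. Rescaling time by $T$, we obtain
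\[
\frac1n\sum_x\Delta_x(T)\le\frac\e4+\sum_{j\le q}|a_j|\,\delta(j/T).
\]
All the numbers $j/T$ lie in $[\eta_0,q/(sD)]$, and we may assume that $s\ge q$. Note that $|\delta(\eta)-\delta(\eta')|\le|\log(\eta/\eta')|$. Hence there is a geometric progression $\mathcal N$ in this interval, with ratio depending only on $\e$, such that the right side is at most $\e/2+C_\e\sum_{\eta\in\mathcal N}\delta(\eta)$ for all these $T$. The progression has at most $C_\e\ell$ terms. By Lemma \ref{lem:meso}, the last sum has mean at most $C_\e(s^{-1/2}+\ell^{-1})$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Proposition \ref{prop:long}(2) gives $\max_x\Delta_x(\infty)=o_P(1)$. So the distance in the definition of $t_{\rm mix}$ equals $\Delta_x(T)+o_P(1)$, uniformly in $x$ and $T$. By Proposition \ref{prop:short}(1), $t_{\rm mix}(\e)\ge\frac15\sqrt{1-\e}\,fD$ with probability $1-o(1)$.

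Choose $s_0=s_0(\e)\ge1$ so that $Cs_0^{-1/2}\le\e/4$ in Proposition \ref{prop:short}(4). Fix $s>s_0$, and apply that estimate on a finite grid in $[s_0,s]$. By \eqref{eq:Lip} and Proposition \ref{prop:long}(1), with probability $1-o(1)$ we have $\max_x\Delta_x(T)\le\e/2$ for all $T\in[s_0D,sD]$. Letting $s\to\infty$ and using Proposition \ref{prop:long}(2), we get $t_{\rm mix}(\e)\le s_0fD$ with probability $1-o(1)$. Finally, $fD$ has order $\sqrt{np}\log n/\log(np)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Proposition \ref{prop:short}(2) gives convergence for fixed $x$ and $s$. By \eqref{eq:Lip} and Proposition \ref{prop:long}(1), it is uniform in $x$ and over compact subsets of $(0,\infty)$. Small values of $s$ are covered by Propositions \ref{prop:short}(1) and \ref{prop:long}(1), and large values by Proposition \ref{prop:long}(2). The claim about $t_{\rm mix}$ follows since $\Psi$ is continuous and strictly decreasing on $[1/2,\infty)$.
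\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We first find the behavior of $\Phi_p$ at infinity. With $\xi=(0,\xi_1,\xi_2,\dots)$, we have $\Phi_p(T)=\E(1-\langle\xi,(\Re Q_T)\xi\rangle)_+$. Replace the first two coordinates of $\xi$ by independent standard normals. This changes the quadratic form by $O(\|Q_T\|)=O(1/T)$ in $L^2$. The new form is distributed as $\sum_jq_jg_j^2$, where the $g_j$ are independent standard normals and the $q_j$ are the eigenvalues of $\Re Q_T$. By Lemma \ref{lem:c}(2), it has mean $1$ and variance asymptotic to $16/(3\pi T)$, while $\max_jq_j\le2/T$. After standardization it is asymptotically normal and bounded in $L^2$. Therefore
\[
\Phi_p(T)\sim\frac1{\sqrt{2\pi}}\Big(\frac{16}{3\pi T}\Big)^{1/2}=\Big(\frac8{3\pi^2T}\Big)^{1/2},
\]
which gives the asymptotics of $\tau_p$.

Since $\Phi_p(T)\to1$ as $T\to0$, uniform convergence follows from Proposition \ref{prop:short}(3) exactly as in the previous proof. Consequently, for any small $\e'>0$, with probability $1-o(1)$,
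\[
\tau_p(\e+\e')\le t_{\rm mix}(\e)/f\le\tau_p(\e-\e').
\]
The function $\tau_p$ is monotone, so it is continuous outside a countable set.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lem:law}. The argument is standard. It follows \cite{EKYY}, with the induction over dyadic scales from \cite{BKY}. We need the following case of the large deviation bounds in \cite[Lemma 3.8]{EKYY}.

\begin{lem}\label{lem:LDE}
Let $X_1,X_2$ be independent vectors of length between $n/2$ and $n$, whose coordinates are independent copies of $X_{12}$. Let $v$ be a complex vector and $B$ a complex matrix. With probability at least $1-e^{-c\ell^3}$, for $a,b\in\{1,2\}$,
\[
|X_a^\top v|\le C\ell^3\|v\|_\infty,\qquad\Big|X_a^\top BX_b-\frac{\delta_{ab}}n\Tr B\Big|\le C\ell^6\Big(\frac{\max_{k,l}|B_{kl}|}{\sqrt d}+\frac{\|B\|_{HS}}n\Big).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:law}]
For $N\ge n-6\ell$, property (a) fails with probability at most $e^{-c\ell^4}$, by the scalar and matrix Bernstein inequalities \cite{Tr}. Assume that it holds.

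We first treat $|z|\ge f/2$. All eigenvalues of $H$ except the largest lie in $[-2\ell^2,2\ell^2]$. Let $u_1$ be the leading unit eigenvector and $k=\lceil\ell\rceil$. By the degree bound, every coordinate of $H^k\one$ is $(1+o(1))f^k$. The component of $H^k\one$ orthogonal to $u_1$ has norm at most $(2\ell^2)^k\sqrt n=o(f^k)$. So the coordinates of $u_1$ agree up to a factor $1+o(1)$, and $\|u_1\|_\infty^2\le2/n$. For $\Im z\ge\eta_0$ this yields $|G_{ab}|\le2/(n\eta_0)+4/f$. Since $|m|\le4/f$, property (b) holds for such $z$.

Let $\pi_j(N)$ be the probability that (a) fails, or that the inequality in (b) fails somewhere in the region $\Im z\ge\max(2^{-j},\eta_0)$. Put $\pi_{-1}=0$. We claim that
\begin{equation}\label{eq:ind}
\pi_j(N)\le\pi_{j-1}(N)+n^2\pi_{j-1}(N-2)+n^Ce^{-c\ell^3}.
\end{equation}
At most $2\ell$ iterations of this bound prove the lemma.

Write $\eta=\Im z$ and $\Gamma=\max_{a,b}|G_{ab}|$. The Ward identity $\|Ge_a\|^2=\Im G_{aa}/\eta$ gives $|\partial_\eta G_{ab}|\le\Gamma/\eta$. Thus $\Gamma$ at most doubles when $\eta$ is halved. Also, $\Gamma\le1$ if $\eta\ge1$. In proving \eqref{eq:ind}, we may therefore assume that (a) holds and that $\Gamma\le4$ in the $j$th region, both for $H$ and for all its minors $H^{(a,b)}$.

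Fix $z$ in this region with $|z|\le f/2$. Fix $a\ne b$, and let $B=G^{(a,b)}(z)$. Put $\theta=\ell^{-9}$. The Ward identity gives $\|B\|_{HS}/n\le2(n\eta)^{-1/2}$. By \eqref{eq:mean}, the Ward identity and $\|\bar h\|\le f/\sqrt n$,
\[
\|B\bar h\|_\infty\le\frac C{\sqrt n}+\frac{C\ell^2}{\sqrt{n\eta}},\qquad\|B\bar h\|\le\frac C{\sqrt n}+\frac{C\ell^2}{\sqrt n\,\eta},
\]
and hence
\[
|\bar h^\top B\bar h|=\Big|\frac{\|\bar h\|^2-r^\top B\bar h}{f-z}\Big|\le\frac C{\sqrt n}+\frac{C\ell^4}{n\eta}.
\]
Let $g=\frac1n\Tr G$. By interlacing, $\frac1n\Tr B=g+O(1/(n\eta))$. Apply Lemma \ref{lem:LDE} conditionally on $H^{(a,b)}$. By the Schur complement formula, outside an event of probability $e^{-c\ell^3}$,
\[
\begin{pmatrix}G_{aa}&G_{ab}\\G_{ab}&G_{bb}\end{pmatrix}^{-1}=-(z+g)I_2+O(\theta).
\]
Since $\Gamma\le4$, it follows that
\[
1+(z+g)G_{aa}=O(\theta),\qquad(z+g)G_{ab}=O(\theta).
\]
The entries of $G$ are $n^2$-Lipschitz in $z$. A union bound over $a,b$ and an $n^{-5}$-net makes these relations hold simultaneously for all $a\neq b$ and all $z$ under consideration.

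The first relation gives $|z+g|\ge1/5$. Summing it over $a$, we get
\[
(g-m)(g-1/m)=g^2+zg+1=O(\theta).
\]
Hence $G_{ab}=\delta_{ab}\,g+O(\theta)$ for all $a,b$, and $g$ is within $C\sqrt\theta$ of $m$ or of $1/m$. We have $|m-1/m|=|z^2-4|^{1/2}$. So these two possibilities exclude each other outside the discs of radius $C'\theta$ around $\pm2$, where $C'$ is a large constant. The part of our region outside these discs is connected and contains $3i$, where $|g|\le1/3$ and $|1/m|\ge3$. By continuity, $|g-m|\le C\sqrt\theta$ on all of it. Inside the discs, $|m-1/m|=O(\sqrt\theta)$, so the same bound holds with a larger constant. As $\sqrt\theta=o(\ell^{-3})$, this proves \eqref{eq:ind}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKV} D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, \emph{Quantum walks on graphs}, Proc. 33rd ACM Symposium on Theory of Computing (2001), 50--59.

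\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, \emph{Quantum dynamics on the sparse Erd\H{o}s--R\'enyi graph}, arXiv:2610.35867.

\bibitem{ALM} N. Anantharaman and E. Le Masson, \emph{Quantum ergodicity on large regular graphs}, Duke Math. J. 164 (2015), 723--765.

\bibitem{BKY} R. Bauerschmidt, A. Knowles and H.-T. Yau, \emph{Local semicircle law for random regular graphs}, Comm. Pure Appl. Math. 70 (2017), 1898--1960.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CLR1} S. Chakraborty, K. Luh and J. Roland, \emph{How fast do quantum walks mix?}, Phys. Rev. Lett. 124 (2020), 050501.

\bibitem{CLR2} S. Chakraborty, K. Luh and J. Roland, \emph{Analog quantum algorithms for the mixing of Markov chains}, Phys. Rev. A 102 (2020), 022423.

\bibitem{EK} L. Erd\H{o}s and A. Knowles, \emph{Quantum diffusion and eigenfunction delocalization in a random band matrix model}, Comm. Math. Phys. 303 (2011), 509--554.

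\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law}, Ann. Probab. 41 (2013), 2279--2375.

\bibitem{FG} E. Farhi and S. Gutmann, \emph{Quantum computation and decision trees}, Phys. Rev. A 58 (1998), 915--928.

\bibitem{Go} C. Godsil, \emph{Average mixing of continuous quantum walks}, J. Combin. Theory Ser. A 120 (2013), 1649--1662.

\bibitem{HR} H. Huang and M. Rudelson, \emph{Size of nodal domains of the eigenvectors of a $G(n,p)$ graph}, arXiv:1905.00447.

\bibitem{Ko} N. Konno, \emph{Continuous-time quantum walks on trees in quantum probability theory}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 9 (2006), 287--297.

\bibitem{MR} C. Moore and A. Russell, \emph{Quantum walks on the hypercube}, Proc. RANDOM 2002, 164--178.

\bibitem{Ri} P. Richter, \emph{Almost uniform sampling via quantum walks}, New J. Phys. 9 (2007), 72.

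\bibitem{Ta} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.

\bibitem{Tr} J. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{XL} X.-P. Xu and F. Liu, \emph{Continuous-time quantum walks on Erd\H{o}s--R\'enyi networks}, arXiv:0801.4115.

\end{thebibliography}

\end{document}
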